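\documentclass[twocolumn,prl,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lbar}{\overline{\cal L}}

\begin{document}
\title{Schr\"odinger-Feynman simulations of disorder-averaged quantum dynamics
without exponentially many trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"odinger-Feynman simulations treat $L$ spins with the memory of $L/2$, but
require $2^t$ or $4^t$ trajectories if the two halves are joined by $t$ CZ or
iSWAP gates. We prove that most of this cost can be avoided for averaged
observables of sporadically coupled disordered Floquet chains, such as the
survival probability. A gauge symmetry of the disorder confines the interference
between iSWAP trajectories to the cycles of the graph formed by the connecting
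gates. If there are $c$ independent cycles, an unbiased sample takes $4^c$
trajectories. For random gate positions, this is fewer than $2.5$ on average for
all $t\leq L/4$, i.e., whenever the conventional method is faster than a
state-vector simulation. For an arbitrary two-qubit gate, the exponential
overhead drops to $e^{O(t^3/L^2)}$, again without bias. For CZ gates and arbitrary
subsystem dynamics, we further sample the averaged output to error $\epsilon$
with $(2t/\epsilon)^{O(1+t/L)}$ trajectories. As a physical consequence, a chain
coupled by $t\ll L$ iSWAP gates is insensitive, on average, to whether its bath is
thermal or localized.
\end{abstract}

\maketitle

{\it Introduction.--}
Much of what is known about quantum matter far from equilibrium comes from
numerics, and is thus restricted to the sizes and times that numerics can reach.
State-vector methods are limited by memory, and tensor networks by the growth of
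entanglement \cite{Paeckel}. Disordered systems are particularly demanding. Their
dynamics is slow, finite-size effects are strong \cite{Morningstar}, and every
observable has to be averaged over many realizations.

The effort to benchmark quantum processors has provided additional tools, among
them the Schr\"odinger-Feynman method \cite{Aaronson,Chen,Markov}. It evolves two
halves of a system separately and restores their coupling by a sum over
trajectories. Richter \cite{Richter} applied it to two disordered Floquet chains
that interact through one randomly placed gate per time step. He obtained the
averaged survival probability for up to $L=48$ spins and $t=8$ CZ gates, and up to
$L=40$ and $t=6$ iSWAP gates, and found that the coupling enhances
thermalization. The bottleneck is the number of trajectories, $2^t$ and $4^t$
respectively.

This growth persists in later developments. Cutting gates jointly helps if they
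can be merged into small blocks \cite{Herzog}, whereas here they are separated by
many-body evolution. Faster subsystem solvers leave the trajectory sum unchanged
\cite{Garcia}, and keeping only a fraction of the trajectories lowers the fidelity
in proportion \cite{Markov}. For fixed gates, even the optimal quasiprobability
decompositions have an exponential overhead \cite{Schmitt,Harrow}. Simulations can
become easier in the presence of noise \cite{Cheng,ChenBao,Koenig}, or if all gates
are drawn independently, so that different paths are orthogonal on average
\cite{Aharonov,Angrisani,Suchsland}. A Floquet circuit, however, is noiseless and
repeats the same gates in every period.

Here, we show that the averages already taken in Ref.~\cite{Richter} remove most of
the interference between trajectories. Symmetries of a disorder ensemble have been
used before to analyze time-periodic circuits \cite{Sunderhauf,Farshi} and to
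simplify averaged dynamics \cite{Erpelding}. Our observation is that, for the gates
across a cut, such a symmetry acts as a conservation law that splits the
trajectory sum into small independent sectors. Together with the randomness of the
gate positions, this makes the number of trajectories per sample polynomial in
$t$, at the same $O(2^{L/2})$ memory, for all times at which the conventional
method outruns a state-vector simulation. The construction is exact for iSWAP
gates and has a controlled error for CZ gates. All results are analytical, and the
numbers quoted below are values of our formulas.

{\it Schr\"odinger-Feynman simulations.--}
Consider two patches of $n=L/2$ qubits. A connecting gate $G$ of operator Schmidt
rank $\chi$ is a sum of $\chi$ product operators, with $\chi=2$ for CZ and $\chi=4$
for iSWAP. Choosing one term per gate defines a trajectory, along which the
patches evolve independently. We count one such evolution, through at most $t$
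steps, as the unit of cost. Up to polynomial factors, summing all trajectories
takes a time $\chi^t2^n$. This is below the $4^n$ of a state-vector simulation
only for $t<n$ (CZ) or $t<n/2$ (iSWAP).

We will combine trajectories with the gate-by-gate sampler of Bravyi, Gosset, and
Liu \cite{BGL}. Let $\Psi(q,x,y)$ be a wave function, where $x,y$ label basis
states of the patches and $q$ is an auxiliary register. Suppose that, at every
stage and for every fixed $q$, it is a sum of at most $R$ product states, each
given by one trajectory. The sampler holds a single configuration $(q,x,y)$
distributed as $|\Psi|^2$. A unitary acting on some of the coordinates leaves the
marginal of the others unchanged. It therefore suffices to redraw the affected
coordinates from their new conditional distribution. After a unitary on the first
patch, this requires the vector $\Psi(q,\cdot,y)$, which is accumulated from $R$
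trajectories in memory $O(2^n)$. The second patch is treated alike.

The sampler is robust \cite{BGL}. If an update is computed from an unnormalized
approximation $\tilde\Psi$, the total variation error grows by at most
\begin{equation}\label{Eq::Robust}
 2\,\|\Psi-\tilde\Psi\|\ .
\end{equation}
Indeed, the update is a stochastic map that fixes the Born distribution of
$\tilde\Psi$, and it gives the same output for the exact distributions before and
after the unitary. Stochastic maps do not increase distances, so this output
differs from $|\Psi|^2$ by at most twice the distance between the two Born
distributions. That distance is bounded by the sine of the angle between $\Psi$
and $\tilde\Psi$, and hence by $\|\Psi-\tilde\Psi\|$.

{\it Model and Observables.--}
As in Ref.~\cite{Richter}, the evolution is
\begin{equation}
 V=G_{i_tj_t}U\cdots G_{i_1j_1}U\ ,\qquad U=U_1\otimes U_2\ ,
\end{equation}
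where $G_{ij}$ acts on qubit $i$ of the first patch and qubit $j$ of the second.
The initial state $\ket{w}$ is a uniformly random $Z$-basis state. We study the
averaged probability that exactly the spins in a pattern $z$ have flipped,
\begin{equation}\label{Eq::Flip}
 p(z)=\E\,|\braket{w\oplus z|V|w}|^2\ .
\end{equation}
The survival probability ${\cal L}=|\braket{w|V|w}|^2$ has the mean $\Lbar=p(0)$.
The Fourier coefficients of $p$ are the averaged infinite-temperature
autocorrelation functions of all products of $Z$ operators.

We call the disorder {\it Pauli invariant} if $QUQ$ has the same distribution as
$U$ for every Pauli string $Q$. In Ref.~\cite{Richter}, $U_1$ and $U_2$ are
independent, and each is a power of the Floquet unitary of
Ref.~\cite{Morningstar}. The latter consists of gates $e^{iM/\alpha}$, with $M$
from the Gaussian unitary ensemble, and of diagonalized one-qubit gates from the
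circular unitary ensemble, whose two eigenvalues we take in random order.
Conjugation by $Q$ preserves the distribution of $M$ and at most exchanges the two
eigenvalues. This model is therefore Pauli invariant for all disorder strengths
$\alpha_1,\alpha_2$. No other property of it enters our methods, which apply to
patches of any geometry.

The connecting gates define a bipartite multigraph $\Gamma$ with $2n$ vertices and
$t$ edges $(i_s,j_s)$. If $\Gamma$ has $\kappa$ connected components, including
isolated vertices, it has
\begin{equation}
 c=t-2n+\kappa
\end{equation}
independent cycles. A leaf is a vertex of degree one, and $k$ denotes the number
of {\it inner} edges, which touch no leaf. By random positions we mean that all
$i_s$ and $j_s$ are independent and uniform, in which case they are included in
the average \eqref{Eq::Flip}.

{\it Results.--}
We begin with fixed positions. Label the Pauli matrices $\sigma^a$ by
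$a\in\mathbb{Z}_2^2$, so that labels add under multiplication, and write
$G=\sum_{a,b}g_{ab}\,\sigma^a\otimes\sigma^b$. We call $G$ Pauli diagonal if
$g_{ab}=0$ for $a\neq b$. An example is
\begin{equation}\label{Eq::iSWAP}
 \text{iSWAP}=\tfrac12\,(1+iXX+iYY+ZZ)\ .
\end{equation}

{\bf Result 1.} {\it For Pauli-invariant disorder and any $\Gamma$, an exact
sample of $p(z)$ can be drawn with memory $O(2^n)$ from at most $18tR$
trajectories, where}
\begin{equation}\label{Eq::R}
 R=\begin{cases}\chi^k & \text{for any gate } G\ ,\\
 4^c & \text{for Pauli-diagonal } G\ .\end{cases}
\end{equation}

To prove this, let $V_Q$ be the circuit in which every connecting gate is replaced
by $QG_{ij}Q$. Since $Q^2=1$, we have $V_Q[U]=Q\,V[QUQ]\,Q$. Up to phases, the
outer factors $Q$ flip the same spins in the initial and the final state. They
thus map $w$ to another uniformly random string and preserve $z$. By Pauli
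invariance, $V_Q$ yields the same $p(z)$ as $V$. We may consequently average over
all $Q$ supported on a set $T$ of qubits. This is a Pauli twirl \cite{Bennett},
except that the same $Q$ is used at all times.

Following Ref.~\cite{Paredes}, we store this random variable in ancillas. Attach a
register $q_i\in\mathbb{Z}_2^2$, initially zero, to each $i\in T$. Let $S_i^a$ add
$a$ to $q_i$, set $S_i^a=1$ for $i\notin T$, and replace $G_{ij}$ by
\begin{equation}\label{Eq::Gtilde}
 \tilde G_{ij}=\sum_{a,b}g_{ab}\,\sigma_i^a\sigma_j^b\,S_i^aS_j^b\ .
\end{equation}
The joint eigenvectors of the shifts are labeled by the Pauli strings $Q$ on $T$,
with eigenvalues given by $Q\sigma_i^aQ=\pm\sigma_i^a$. On such an eigenvector,
$\tilde G_{ij}$ acts as $QG_{ij}Q$, and it is in particular unitary. The initial
register state is the uniform superposition of all these eigenvectors. Writing the
evolved state as $\sum_q\ket{q}\ket{\psi_q}$ and tracing out the register in
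either basis gives
\begin{equation}\label{Eq::Sectors}
 \E_Q\,V_Q\ket{w}\!\bra{w}V_Q^\dagger=\sum_q\ket{\psi_q}\!\bra{\psi_q}\ .
\end{equation}
The ``charge'' $q_i$ is the sum of the labels of all Pauli matrices inserted at
qubit $i$. Trajectories with different charges do not interfere.

It remains to count the trajectories in a sector. For a general gate, let $T$ be
the set of leaves. If $j$ is a leaf, $q_j$ fixes the label $b$ of the only gate
touching it, and this gate reduces to the product
$(\sum_ag_{ab}\sigma_i^a)\,\sigma_j^b$. The same holds if $i$ is a leaf, or if both
are. Only inner edges branch, so that $\psi_q$ has at most $\chi^k$ terms.

For a Pauli-diagonal gate, let $T$ contain all qubits. A trajectory is now a
labeling ${\bf a}=(a_1,\dots,a_t)$ of the edges, and its charges
$q=\partial{\bf a}$ are the sums of the labels around each vertex. We have
$\partial{\bf a}=0$ precisely if both binary components of ${\bf a}$ select a
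subgraph in which all degrees are even. There are $2^c$ such subgraphs. Every
nonempty sector thus consists of $4^c$ labelings, which are found by Gaussian
elimination.

Neither count is larger at earlier times, and we can run the sampler. In each
step, $U_1$ and $U_2$ cost $R$ trajectories each. The gate \eqref{Eq::Gtilde} acts
on two spins and at most $16$ register values, and costs at most $16R$. This
proves Result~1.

For the survival probability under iSWAP gates, the sampler is not even needed. By
Eq.~\eqref{Eq::Sectors}, $\Lbar=\E\sum_q|\braket{w|\psi_q}|^2$. We pick one of the
$4^{t-c}$ nonempty sectors uniformly by drawing ${\bf a}$ at random, and obtain
$\Lbar=\E\,Y$ with
\begin{equation}\label{Eq::Y}
 Y=4^{-c}\,\Big|\sum_{{\bf a}':\,\partial{\bf a}'=\partial{\bf a}}
 i^{\,f({\bf a}')}A_1({\bf a}')A_2({\bf a}')\Big|^2\ .
\end{equation}
Here $f$ counts the labels $X$ and $Y$, cf.\ Eq.~\eqref{Eq::iSWAP},
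\begin{equation}
 A_1({\bf a})=\braket{w_1|\sigma_{i_t}^{a_t}U_1\cdots\sigma_{i_1}^{a_1}U_1|w_1}\ ,
\end{equation}
and $A_2$ is defined likewise. One sample takes exactly $4^c$ trajectories, and an
existing code only has to be told which ones to run.

No other unraveling of the twirled iSWAP gates gives shorter sums. These gates
enter Eq.~\eqref{Eq::Sectors} through the matrix $\sum_q\ket{g_q}\!\bra{g_q}$, where
$\ket{g_q}=2^{-t}\sum_{\partial{\bf a}=q}i^{f({\bf a})}\ket{\bf a}\ket{\bf a}$ lists
the insertions in the two patches. Any vector in another decomposition of this
matrix into positive rank-one terms is a linear combination of the $g_q$.
Projecting on the charges of each patch is a local operation that isolates one
$g_q$, so the vector has Schmidt rank at least $4^c$.

We now show that $R$ is small for the positions used in Ref.~\cite{Richter}.

{\bf Result 2.} {\it For random positions,}
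\begin{align}
 \E\,4^c&\leq\big[1-(4t/3n)^2\big]^{-3/2}\ , && t<3n/4\ ,\label{Eq::4c}\\
 \E\,2^c&\leq\big[1-(t/n)^2\big]^{-1/2}\ , && t<n\ ,\label{Eq::2c}\\
 \E\,\chi^k&\leq e^{O(t^3/n^2)}\ , && t\leq n\ .\label{Eq::chik}
\end{align}

For the first two bounds, we use the relation between graph components and Potts
spins \cite{FK}. Give each vertex one of $\nu\in\{2,4\}$ colors at random. All
edges join equal colors with probability $\nu^{\kappa-2n}=\nu^{c-t}$. Represent
the colors by $\xi=\pm1$ for $\nu=2$, and for $\nu=4$ by the vectors
$\xi\in\{\pm1\}^3$ with $\xi_1\xi_2\xi_3=1$. In both cases,
$\nu\delta_{\xi\xi'}=1+\xi\cdot\xi'$. Averaging over the independent edges at fixed
colors yields
\begin{equation}\label{Eq::Potts}
 \E\,\nu^c=\E\,(1+u\cdot u')^t\leq\E\,e^{t\,u\cdot u'}\ ,
\end{equation}
where $u$ and $u'$ are the means of $\xi$ over the two patches. Suppose that
$\E e^{\lambda\cdot\xi}\leq e^{\gamma|\lambda|^2/2}$ for all $\lambda$. Replacing
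first $u$ and then $u'$ by centered Gaussian vectors of covariance $\gamma/n$ can
then only increase the right-hand side, which becomes
$(1-\gamma^2t^2/n^2)^{-(\nu-1)/2}$. For $\nu=2$ we can take $\gamma=1$, which gives
Eq.~\eqref{Eq::2c}. For $\nu=4$, with $\tau_\ell=\tanh\lambda_\ell$,
\begin{equation}
 \E\,e^{\lambda\cdot\xi}=(1+\tau_1\tau_2\tau_3)\prod_\ell\cosh\lambda_\ell
 \leq\prod_\ell e^{|\tau_\ell|^3/3}\cosh\lambda_\ell\ .
\end{equation}
For $\lambda_\ell\geq0$, the logarithmic derivative of one factor is
$\tau+\tau^2-\tau^4\leq\frac43(\tau+\tau^3/3)\leq\frac43\lambda_\ell$. The first
inequality holds because $\tau^3\geq\tau^2-\tau/4$ implies
$\tau-\tau^3-\frac49\tau^2\leq\frac54\tau-\frac{13}{9}\tau^2<\frac13$. Integrating
gives $\gamma=4/3$ and hence Eq.~\eqref{Eq::4c}.

For Eq.~\eqref{Eq::chik}, first reveal the $i_s$, and let $d$ count the steps at
which $i_s$ has been used before. The set $F$ of edges that share their endpoint
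in the first patch has at most $2d$ elements and contains all inner edges. Next
reveal the $j_s$, those of $F$ last. Let $h$ count the edges of $F$ that land on
an occupied qubit, which each does with conditional probability at most $t/n$. An
inner edge either is of this kind, or is the first on its qubit and is followed
there by one. Thus $k\leq2h$. With $\beta=1+(\chi^2-1)t/n$, we conclude that
\begin{equation}
 \E\,\chi^k\leq\E\,\beta^{2d}
 \leq\prod_{s=0}^{t-1}\Big[1+(\beta^2-1)\frac{s}{n}\Big]
 \leq e^{(\beta^2-1)t^2/2n}\ ,
\end{equation}
which completes the proof.

The savings are large already at the sizes of Ref.~\cite{Richter}. For iSWAP gates
with $L=40$ and $t=6$, Eq.~\eqref{Eq::Y} needs at most $1.3$ trajectories on
average, instead of $4096$. The mean stays below $2.5$ for all $t\leq n/2$ and all
$n$. For $L=40$ and $t=19$, where $4^t\approx3\times10^{11}$, Eq.~\eqref{Eq::2c} and
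Markov's inequality show that more than $97\%$ of the samples still need at most
$4096$ trajectories. For CZ gates, $\E k=t[1-(1-1/n)^{t-1}]^2$. At $L=48$ and
$t=8$, the geometric mean of $R$ is thus about $1.4$, instead of $256$, and it
remains below $256$ up to $t=22$. If $R$ pairs of patch vectors fit into memory,
the prefactor $18t$ can be dropped in this case as well. The register of a leaf is
written only once, and can be measured right away using the overlaps of these
vectors.

Equation~\eqref{Eq::Y} also sheds light on the enhanced thermalization seen in
Ref.~\cite{Richter}. If $\Gamma$ is a forest, $c=0$, every sector contains a
single trajectory. As far as $p(z)$ is concerned, each iSWAP is then exactly
equivalent to applying the same random Pauli matrix to both qubits. Each chain on
its own is subject to classical depolarizing noise, whatever the dynamics of the
other. Changing $\alpha_2$ arbitrarily therefore changes the flip distribution of
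the first chain, in total variation, by at most
\begin{equation}
 \Pr(c>0)\leq(1-t^2/n^2)^{-1/2}-1\ .
\end{equation}
This is below $0.05$ for $L=40$ and $t\leq6$. At such times, a thermal and a
localized bath act in essentially the same way.

Let us next check that cheaper samples are not simply paid for by more samples.
Autocorrelation functions need $O(\epsilon^{-2})$ samples of $z$ for an error
$\epsilon$. For $\Lbar$, one can use the indicator of $z=0$ or, at the price of
$R^2$ overlaps, its conditional mean $|\braket{w|\psi_q}|^2/\|\psi_q\|^2$. Both lie
in $[0,1]$. A relative error $\epsilon$ hence needs $O(\epsilon^{-2}/\Lbar)$
samples, the same a priori bound as for ${\cal L}$ itself.

More can be said about the estimator \eqref{Eq::Y}. By Eq.~\eqref{Eq::Sectors},
\begin{equation}
 \sum_q|\braket{w|\psi_q}|^4\leq\big(\E_Q|\braket{w|V_Q|w}|^2\big)^2\ .
\end{equation}
Jensen's inequality then gives $4^c\,\E Y^2\leq4^t\,\E{\cal L}^2$ for every
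$\Gamma$, so the product of cost and second moment never exceeds that of the
conventional method. On forests, moreover, the gain survives both for localized
and for ergodic patches. At infinite disorder, $U$ is diagonal. Then $Y=1$ if no
label is $X$ or $Y$, and ${\cal L}=1$ if $w$ is constant on every component of
$\Gamma$, while both vanish otherwise. Both events have probability $2^{-t}$, so
the two estimators have the same distribution.

For ergodic patches, take $U_1,U_2$ to be independent Haar unitaries of dimension
$D=2^n$, and $t\leq n$. Let $v_s$ be the state of the first patch after $s$ steps
of a trajectory, and $\theta_s$ the norm of its projection on
${\cal S}_s=\text{span}(v_0,\dots,v_{s-1})$, with $\theta_0=0$. Given
$v_0,\dots,v_s$, the vector $U_1v_s$ is the sum of a known part of norm $\theta_s$
and of $(1-\theta_s^2)^{1/2}e_s$, where $e_s$ is a uniformly random unit vector
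orthogonal to $U_1{\cal S}_s$. Its projection on any known subspace of dimension
at most $t$ has fourth moment $O(t^2/D^2)$. By the triangle inequality,
$\E\theta_s^4=O(t^6/D^2)$ for $s\leq t$, and this also bounds $\E|A_1|^4$ since
$|A_1|\leq\theta_t$. Averaging over $e_{t-1}$ alone gives
\begin{equation}
 D\,\E|A_1|^2\geq1-\E\theta_{t-1}^2
 -\sum_{s<t-1}\E\,|\braket{w_1|\sigma_{i_t}^{a_t}|e_s}|^2\ ,
\end{equation}
which is $1-O(t^3/D)$. Hence $\E Y^2/(\E Y)^2=O(t^{12})$ for large $n$. This crude
bound shows that polynomially many trajectories give a small relative error, even
though $\Lbar$ is exponentially small in $L$.

Finally, we return to CZ gates, for which Eq.~\eqref{Eq::chik} is bounded only up
to $t\sim n^{2/3}$. Longer times are reached by carrying out the average over
positions analytically. This requires no disorder at all.

{\bf Result 3.} {\it For CZ gates at random positions, random $w$, and arbitrary
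$U_1,U_2$, the distribution $p(z)$ can be sampled to total variation error
$\epsilon$ with memory $O(2^n)$ from $2tN$ trajectories, where}
\begin{equation}\label{Eq::N}
 N=\big\lceil(8t/\epsilon)^2\,(16t^2/\epsilon)^{32t/n}\big\rceil\ .
\end{equation}

Let $m_1$ and $m_2$ be the operators $n^{-1}\sum_iZ_i$ of the two patches, and set
$\zeta_i=(Z_i-m_1)/\sqrt n$ and $\zeta'_j=(Z_j-m_2)/\sqrt n$. We split
$\text{CZ}_{ij}=(1+Z_i+Z_j-Z_iZ_j)/2$ into collective and local parts, as in
Hoeffding's decomposition \cite{Hoeffding48},
\begin{gather}
 \text{CZ}_{ij}=K_{00}+\sqrt n\,(K_{i0}+K_{0j})+nK_{ij}\ ,\nonumber\\
 K_{00}=\tfrac12(1+m_1+m_2-m_1m_2)\ ,\quad K_{ij}=-\tfrac12\zeta_i\zeta'_j\ ,
 \nonumber\\
 K_{i0}=\tfrac12\zeta_i(1-m_2)\ ,\quad K_{0j}=\tfrac12(1-m_1)\zeta'_j\ .
\end{gather}
Since $\sum_i\zeta_i=\sum_j\zeta'_j=0$, all cross terms vanish in the position
average,
\begin{equation}
 \frac1{n^2}\sum_{i,j}\text{CZ}_{ij}\,\rho\,\text{CZ}_{ij}
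 =\sum_{r\in\{0,\dots,n\}^2}K_r\,\rho\,K_r\ .
\end{equation}
We can thus replace each gate by the isometry $J=\sum_r\ket{r}K_r$, which writes
$r$ into a new register. Call the resulting state $\Psi$.

All $K_r$ except $K_{00}$ are product operators. The remaining one is the mean of
two products,
\begin{equation}
 \tfrac12(1+\omega_\pm m_1)(1+\omega_\pm m_2)=K_{00}\pm i\Delta\ ,
\end{equation}
with $\omega_\pm=1\pm i\sqrt2$ and $\Delta=(m_1+m_2+2m_1m_2)/\sqrt2$. Substituting
them for $K_{00}$ defines maps $J_\pm$ with mean $J$ and
$J_\pm^\dagger J_\pm=1+\Delta^2$. The point is that $\Delta$ is typically of order
$n^{-1/2}$. Let $\Pi$ be the product projector on $|m_1|,|m_2|\leq\mu$, where
$\Delta^2\leq8\mu^2$. Similarly to the sparsification of Ref.~\cite{Bravyi}, we let
$\tilde\Psi$ be the mean of $N$ evolutions in which each $J$ is replaced by
$J_\pm\Pi$, with independent random signs. For fixed register values,
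$\tilde\Psi$ is a sum of $N$ trajectories.

Each of these evolutions has squared norm at most $e^{8\mu^2t}$, and its
expectation is the state $\Psi^\Pi$ obtained with $J\Pi$. Therefore
$\E\|\tilde\Psi-\Psi^\Pi\|\leq e^{4\mu^2t}/\sqrt N$. By telescoping,
$\|\Psi^\Pi-\Psi\|$ is at most the sum of $\|(1-\Pi)\Psi\|$ over the exact states
just before each gate. Averaged over $w$, the spins are maximally mixed in all of
these states. Hoeffding's inequality \cite{Hoeffding63} then gives
$\E\|(1-\Pi)\Psi\|^2\leq4e^{-n\mu^2/2}$. At every stage, we thus have
\begin{equation}\label{Eq::Eta}
 \E\|\Psi-\tilde\Psi\|\leq2t\,e^{-n\mu^2/4}+e^{4\mu^2t}/\sqrt N\ .
\end{equation}

We now run the sampler. As the $K_r$ are diagonal, the update for $J$ is exact and
needs no trajectory: we keep $(x,y)$ and draw $r$ with probability
$|\braket{x,y|K_r|x,y}|^2$. Each of the $2t$ updates for $U_1$ and $U_2$ uses a
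newly drawn $\tilde\Psi$. By Eq.~\eqref{Eq::Robust}, the total error is at most
$4t$ times the right-hand side of Eq.~\eqref{Eq::Eta}. With
$\mu^2=(4/n)\ln(16t^2/\epsilon)$ and $N$ from Eq.~\eqref{Eq::N}, both terms there
are at most $\epsilon/8t$, which proves Result~3.

The cost is polynomial in $t$ and $1/\epsilon$ whenever $t=O(L)$. At later times,
it grows at a rate $O[\ln(t/\epsilon)/L]$ per gate, instead of $\ln2$. This
improvement is asymptotic, and at $L=48$ the exact method of Result~1 is
preferable. Note also that $\epsilon$ is an additive error, which has to be
chosen below $\Lbar$ to resolve the survival probability.

{\it Conclusions.--}
We have shown that the $2^t$ or $4^t$ trajectories of a Schr\"odinger-Feynman
simulation are not needed for the averaged dynamics of sporadically coupled
disordered subsystems. For iSWAP gates, interference survives only around cycles
of the coupling graph, and a bounded mean number of trajectories per sample
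suffices up to times proportional to the system size. For CZ gates, the position
average leaves only a weak coupling of the two magnetizations, which can be
sampled at polynomial cost over a similar range.

Our methods yield ensemble averages, not the amplitudes of a given realization.
Moreover, we have only general bounds on the variance of the survival-probability
estimators at intermediate or unequal disorder strengths. There they may
fluctuate more than ${\cal L}$, and the net gain at fixed relative error remains
to be determined numerically. It is also open whether Result~1 has a counterpart
for ensembles that are not Pauli invariant, such as the random-field Heisenberg
chain.

On the physical side, a study of system-bath effects with iSWAP couplings needs
cycles in the coupling graph, i.e., times $t\sim L$ or repeated gate positions.
Equation~\eqref{Eq::Y} makes the onset of this regime accessible and allows the
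contributions of graphs with $c=0,1,2,\dots$ to be studied separately.

\begin{thebibliography}{99}
\bibitem{Paeckel} S. Paeckel {\it et al.}, Ann. Phys. {\bf 411}, 167998 (2019).
\bibitem{Morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and
D. A. Huse, Phys. Rev. B {\bf 105}, 174205 (2022).
\bibitem{Aaronson} S. Aaronson and L. Chen, arXiv:1612.05903.
\bibitem{Chen} Z.-Y. Chen {\it et al.}, Sci. Bull. {\bf 63}, 964 (2018).
\bibitem{Markov} I. L. Markov, A. Fatima, S. V. Isakov, and S. Boixo,
arXiv:1807.10749.
\bibitem{Richter} J. Richter, {\it Simulating the dynamics of large many-body
quantum systems with Schr\"odinger-Feynman techniques}, arXiv:2403.19864.
\bibitem{Herzog} L. S. Herzog, L. Burgholzer, C. Ufrecht, D. D. Scherer, and
R. Wille, arXiv:2502.06959.
\bibitem{Garcia} H. J. Garc\'ia, arXiv:2607.27075.
\bibitem{Schmitt} L. Schmitt, C. Piveteau, and D. Sutter, arXiv:2312.11638.
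\bibitem{Harrow} A. W. Harrow and A. Lowe, arXiv:2403.01018.
\bibitem{Cheng} Z. Cheng and M. Ippoliti, arXiv:2306.16455.
\bibitem{ChenBao} Z. Chen, Y. Bao, and S. Choi, arXiv:2306.17161.
\bibitem{Koenig} R. Koenig and M. Tomamichel, arXiv:2609.39448.
\bibitem{Aharonov} D. Aharonov, X. Gao, Z. Landau, Y. Liu, and U. Vazirani,
arXiv:2211.03999.
\bibitem{Angrisani} A. Angrisani {\it et al.}, arXiv:2409.01706.
\bibitem{Suchsland} P. Suchsland, B. Ware, V. D. Kurilovich, V. Smelyanskiy, and
K. Kechedzhi, arXiv:2611.23207.
\bibitem{Sunderhauf} C. S\"underhauf, D. P\'erez-Garc\'ia, D. A. Huse, N. Schuch,
and J. I. Cirac, arXiv:1805.08487.
\bibitem{Farshi} T. Farshi, D. Toniolo, C. E. Gonz\'alez-Guill\'en,
\'A. M. Alhambra, and L. Masanes, arXiv:2007.03339.
\bibitem{Erpelding} M. Erpelding, A. Braemer, and M. G\"arttner, arXiv:2507.09614.
\bibitem{BGL} S. Bravyi, D. Gosset, and Y. Liu, Phys. Rev. Lett. {\bf 128}, 220503
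(2022).
\bibitem{Bennett} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and
W. K. Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{Paredes} B. Paredes, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett.
{\bf 95}, 140501 (2005).
\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, Physica {\bf 57}, 536 (1972).
\bibitem{Hoeffding48} W. Hoeffding, Ann. Math. Statist. {\bf 19}, 293 (1948).
\bibitem{Bravyi} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and
M. Howard, Quantum {\bf 3}, 181 (2019).
\bibitem{Hoeffding63} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963). The
mean $m$ of $n$ independent uniform signs obeys $\Pr(|m|>\mu)\leq2e^{-n\mu^2/2}$.
\end{thebibliography}

\end{document}
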